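# Diameter and Related Problems in Low-Diameter Unit-Disk Graphs in $n^{4/3+o(1)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the diameter $D$ of an $n$-vertex unit-disk graph in $n^{4/3+o(1)}D^{O(1)}$ time. The exponent $4/3$ was known only for deciding whether $D\le 2$. For larger constant $D$, the best published exponent was $2-1/9$. Our algorithm does not use VC-dimension. It rests on an exchange argument showing that a shortest path carries only one number's worth of information past any place where it turns. We also obtain:

1. All eccentricities, the radius, the Wiener index, and an exact distance oracle, within the same time bound.
2. Matching reductions. Already at constant diameter, a smaller exponent for the radius, the eccentricities or the Wiener index would give a smaller exponent for Hopcroft's problem. Diameter 2 versus 3 is as hard as the covering version of that problem.
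3. A near-linear algorithm for deciding whether $D\le k$, for any constant $k$, unless the Euclidean diameter of the input is very close to $k$.
4. A reduction showing that, with Euclidean edge lengths, the problem is as hard as deciding small diameter in arbitrary sparse graphs.

## 1 Introduction

The *unit-disk graph* of $n$ points in the plane joins two points when their distance is at most 1. It may have quadratically many edges, but a breadth-first search takes only $\tilde O(n)$ time, so its diameter can be found in $\tilde O(n^2)$ time. (We write $\tilde O$ and $O^*$ to suppress polylogarithmic and $n^{o(1)}$ factors.)

After work on related cases [BKK+22, DKP24, CGL24], Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng [CCG+25] broke the quadratic barrier. Their algorithm takes $O^*(n^{2-1/18})$ time, or $O^*(n^{2-1/9})$ when the diameter is constant. They asked for better exponents, for any superlinear conditional lower bound, and whether diameter 2 can be distinguished from 3 in near-linear time. The same authors later solved that last problem in $\tilde O(n^{4/3})$ time, by a method specific to two-edge paths [CCG+26].

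The exponent $4/3$ is familiar from *Hopcroft's problem*: given $n$ points and $n$ lines, does some line contain a point? It can be solved in $O(n^{4/3})$ time [CZ24], and Erickson proved a matching bound for partitioning algorithms [Eri96]. The same exponent is the best published one for merely counting the edges of a unit-disk graph.

> **Question 1.1.** Are distances in a dense unit-disk graph any harder to compute than adjacencies?

### 1.1 Main Results on Diameter

We show that the exponent $4/3$ suffices whenever the diameter is $n^{o(1)}$.

**Theorem 1.2.** *Let $G$ be a connected unit-disk graph of diameter $D$ on $n$ given points. In $O^*(n^{4/3})\cdot D^{O(1)}$ expected time, a Las Vegas algorithm computes:*

- *for every vertex $t$ and every $r\le D$, the number of vertices at distance $r$ from $t$, and hence the diameter, radius, all eccentricities, and Wiener index;*
- *an exact distance oracle with $O(\log n)$ query time.*

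The exponent of $D$ is a large absolute constant, so the theorem does not improve the worst case over all diameters.

| problem | best previous | new, for $D=n^{o(1)}$ |
|---|---|---|
| diameter | $\tilde O(n^{4/3})$ to decide $D\le2$ [CCG+26] | $O^*(n^{4/3})$ |
| | $O^*(n^{2-1/9})$ for $D=O(1)$ [CCG+25] | |
| | $O^*(n^{2-1/18})$ for all $D$ [CCG+25] | |
| eccentricities, Wiener index, oracle | $O^*(n^{2-1/20})$ for all $D$ [CCG+25] | $O^*(n^{4/3})$ |

*Table 1. Published and new bounds for unweighted unit-disk graphs.*

The next theorem explains the exponent. By the *covering version* of Hopcroft's problem we mean deciding whether every line contains a point.

**Theorem 1.3.** *Consider $n$ points and $n$ lines $y=a_ix+b_i$, given by $O(\log n)$-bit integers. In $\tilde O(n)$ time one can construct two unit-disk graphs on $O(n)$ points with $O(\log n)$-bit coordinates such that:*

- *the first has diameter 2 if every line contains a point, and diameter 3 otherwise;*
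- *the second has constant diameter, and has radius 2 exactly when some line contains a point.*

*The Wiener index of the first graph determines how many lines contain a point.*

Thus the radius, eccentricities and Wiener index are as hard as Hopcroft's problem itself. For the diameter we need the covering version. We know no faster algorithm for it, but we do not claim that the two versions are equivalent.

The hard instances have Euclidean diameter very close to their graph diameter. This is necessary.

**Theorem 1.4.** *Fix an integer $k$ and a real $\gamma>0$. For $n$ points of Euclidean diameter at most $k-\gamma$, one can decide in $\tilde O(n)$ time whether their unit-disk graph has diameter at most $k$.*

If the Euclidean diameter exceeds $k$, the answer is trivially no.

### 1.2 Technical Overview

We treat all sources in one small grid cell $A$ together. For each target $t$, their distances to $t$ take two consecutive values. The task is to describe the set $S(t)\subseteq A$ attaining the smaller one.

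**Component 1: Bends.** Suppose paths pass through three small cells that are not nearly collinear. Then $s$ reaches $t$ through these cells exactly when $\alpha(s)\ge\beta(t)$, for two easily computed numbers. A shortest path with no such bend and no short edge is almost a straight segment. This gives Theorem 1.4 by orthogonal range searching, a tool used for graph distances in [CK09] and for unit squares in [CCG+26]. It also shows that $S(t)$ is a union of $D^{O(1)}$ sets, each defined by paths that are almost straight until their last edge.

**Component 2: Products of monotone matrices.** Almost straight paths pass through a sequence of layers. Adjacency between consecutive layers is a relation between points and pseudolines, as exploited in [CCG+25]. Combinatorially, such relations are the ABA-free hypergraphs of Keszegh and Pálvölgyi [KP19]. We show that a chain of them can be multiplied in compressed form in $\tilde O(n^{4/3})$ time per factor. Every union that arises is a prefix of one bit string followed by a suffix of another. The method is inspired by multiple-source shortest paths [Kle05] and by persistent strings with equality tests [MSU97].

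**Component 3: Few alternations.** Taking a union of $D^{O(1)}$ sets by multilevel range searching would cost a factor exponential in $D$. We avoid this by proving that our sets fall into 32 classes, within which any two sets alternate only a constant number of times. The proof adapts the crossing arguments of [LP19, CGL24]. Zheng and Prigan [ZP26] recently used a related envelope structure in planar graphs.

### 1.3 Euclidean Edge Lengths

Unit-disk graphs are also studied with each edge weighted by its length [GZ05]. Extending Theorem 1.2 to that setting would have consequences for all sparse graphs.

**Theorem 1.5.** *Given any connected graph $H$ with $m$ edges and an integer $k\ge1$, one can construct in $\tilde O(km)$ time a number $\Delta$ and $O(km)$ points with $O(\log(km))$-bit coordinates, with the following property. Their unit-disk graph has hop diameter $O(k)$, and its Euclidean-weighted diameter is at most $\Delta$ exactly when $H$ has diameter at most $k$.*

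For $k=2$, combining this with [RV13] gives a reduction from Orthogonal Vectors. Several fine-grained hypotheses have recently been refuted (see [AV26]), so we state Theorems 1.3 and 1.5 as unconditional reductions.

## 2 Preliminaries

### 2.1 Unit-disk Graphs

Write $u\sim v$ when $|uv|\le1$, and $d(u,v)$ for graph distance. Algorithms run on the real RAM. By symbolic perturbation, no two points are at distance exactly 1, and no two share a coordinate in any of the constantly many frames we use. Edges are drawn as segments.

Given weighted points $U$ and points $W$, we can find for every $w\in W$ its lightest neighbor in $U$ in $\tilde O(|U|+|W|)$ total time. To do so, sort $U$ by weight, build a balanced tree, and store a Voronoi diagram at each node. Repeating this from layer to layer propagates minima or maxima along paths. We call this operation *propagation*.

If edges $ab$ and $cd$ meet, the triangle inequality gives $|ad|+|cb|\le2$ and $|ac|+|bd|\le2$. Hence
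$$
(a\sim d\ \text{ or }\ c\sim b)\quad\text{and}\quad(a\sim c\ \text{ or }\ b\sim d).\tag{1}
$$

**Lemma 2.1.** *Let $uv$ and $u'v'$ be edges with $u\not\sim v'$ and $u'\not\sim v$. Suppose they meet a vertical line at $c$ and $c'$. Then $y_{u'}-y_u$, $y_{c'}-y_c$ and $y_{v'}-y_v$ are nonzero and have the same sign.*

*Proof.* Both $u$ and $v$ are strictly closer to $u$ than to $u'$, so $c$ is too. Likewise $c'$ is strictly closer to $u'$. Thus $\langle c'-c,u'-u\rangle>0$, and symmetrically $\langle c'-c,v'-v\rangle>0$. The vector $c'-c$ is vertical. ∎

### 2.2 Monotone Matrices and Data Structures

For subsets of an ordered set, write $X\lhd Y$ if every element of $X\setminus Y$ precedes every element of $Y\setminus X$. We identify each row of a Boolean matrix with its set of ones. A matrix with ordered rows and columns is *monotone* if row $a\lhd{}$row $b$ whenever $a<b$. Equivalently, it has no submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so its transpose is monotone too.

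A matrix is *stored* if all its rows and columns are held in the string structure of Appendix A.1. An entry can then be read in $O(\log n)$ time. All our matrices have at most $n$ rows and columns.

A *threshold matrix* has entry 1 at $(t,s)$ exactly when $\alpha(s)\ge\beta(t)$. Its rows are nested, so it is monotone. Given the keys, it can be stored in $\tilde O(n)$ time by sorting them and changing one bit at a time.

Say that a point set $U$ is *behind* $W$ if $x_u<x_w$ for all $u\in U$ and $w\in W$ with $|y_u-y_w|\le1$. The next two lemmas are proved in Appendix A.

**Lemma 2.2 (Products).** *Let $U_0,\dots,U_m$ be sets of at most $n$ points, ordered by $y$, each behind the next. Let $M[t,s]=1$ when there is a path $s=v_0,\dots,v_m=t$ with every $v_i\in U_i$. Then $M$ is monotone and can be stored in $\tilde O(mn^{4/3})$ expected time.*

**Lemma 2.3 (Counting).** *Let $M_1,\dots,M_c$ be stored monotone matrices on the same column set, where $c$ is constant. Their column orders may differ. A query specifies one row of each matrix and a Boolean combination of these rows. The sizes of the sets specified by $n$ queries can be computed in $O^*(n^{4/3})$ expected time.*

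## 3 Shortcuts and Bends

A *$\delta$-cell* is a square of a grid of side $\delta\le10^{-3}$. Let $C_-,C,C_+$ be $\delta$-cells with centers $c_-,c,c_+$.

- The pair $(C,C_+)$ is a *shortcut* if $|cc_+|\le1-2\delta$.
- The triple $(C_-,C,C_+)$ is a *bend* if $|c_-c|,|cc_+|\le1+2\delta$ and $|\det(c-c_-,\,c_+-c)|\ge7\delta$.

A path $v_0,v_1,\dots$ *uses* the shortcut *at $i$* if $v_i\in C$ and $v_{i+1}\in C_+$. It uses the bend at $i$ if also $v_{i-1}\in C_-$.

Replacing centers by arbitrary points of their cells changes each difference vector by at most $\sqrt2\delta$. For vectors of length at most $1+4\delta$, this changes the determinant by at most $3\delta$. Consequently:

- all pairs of points across a shortcut are adjacent;
- an edge of length at most $1-4\delta$ uses a shortcut;
- consecutive edge vectors $a,b$ with $|\det(a,b)|\ge10\delta$ use a bend.

**Lemma 3.1 (Exchange).** *Let $(C_-,C,C_+)$ be a bend and put $g=c_+-c_-$. Let $u\in C_-$, $v,v'\in C$ and $z\in C_+$ satisfy*
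$$u\sim v',\qquad v\sim z,\qquad \langle v,g\rangle\le\langle v',g\rangle .$$
*Then $u\sim v$ or $v'\sim z$.*

*Proof.* Let $m=(v+v')/2\in C$, $a=m-u$ and $b=z-m$. Then $|\det(a,b)|\ge4\delta$ and $|a|,|b|\le1+4\delta$. Also $g=a+b+f$ with $|f|\le\sqrt2\delta$. By Cramer's rule, both coefficients of $f$ in the basis $a,b$ have absolute value less than 1. So $g$ is a positive combination of $a$ and $b$.

If both conclusions fail, then
$$
2\langle v-v',a\rangle=|uv|^2-|uv'|^2>0,\qquad
2\langle v-v',b\rangle=|v'z|^2-|vz|^2>0 .
$$
Hence $\langle v-v',g\rangle>0$, a contradiction. ∎

**Lemma 3.2 (Thresholds).** *Fix vertex sets $U_0,\dots,U_m$, an index $i$, and a shortcut or bend. Consider the paths with $j$th vertex in $U_j$ for all $j$ that use it at $i$. In $\tilde O(mn)$ time we can compute keys $\alpha,\beta$ so that such a path joins $s$ to $t$ exactly when $\alpha(s)\ge\beta(t)$.*

*Proof.* Consider a bend. Let $\alpha(s)$ be the maximum of $\langle v_i,g\rangle$ over paths $s=v_0,\dots,v_i$ through the layers with $v_{i-1}\in C_-$ and $v_i\in C$. Let $\beta(t)$ be its minimum over paths $v_i,\dots,v_m=t$ through the layers with $v_i\in C$ and $v_{i+1}\in C_+$. Empty maxima and minima are $-\infty$ and $+\infty$. A path using the bend gives $\alpha(s)\ge\beta(t)$. Conversely, if this inequality holds, Lemma 3.1 joins the two optimal subpaths.

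For a shortcut, set $\alpha(s)=0$ if $s$ reaches $C\cap U_i$, and $-\infty$ otherwise. Set $\beta(t)=0$ if $C_+\cap U_{i+1}$ reaches $t$, and $+\infty$ otherwise. All keys are computed by propagation. ∎

**Lemma 3.3 (Straightness).** *If a shortest path $v_0,\dots,v_m$ uses no shortcut and no bend, then $|v_0v_m|\ge m-15\delta m^2$.*

*Proof.* Every edge is longer than $1-4\delta$. Consecutive edge vectors $a,b$ satisfy $|\det(a,b)|<10\delta$, so their angle is within $11\delta$ of $0$ or $\pi$. The path is shortest, so $|a+b|>1$, which excludes the second case. Every edge therefore makes an angle of at most $11\delta m$ with the first. Its projection on that direction is at least $1-4\delta-11\delta m$. Sum over the edges. ∎

## 4 Framework for Diameter and Eccentricities

One BFS gives an integer $k$ with $D\le k\le2D$. Set
$$\eta=10^{-6},\qquad \varepsilon=\eta/(16k^2).$$
There are $k^{O(1)}$ nonempty $\varepsilon$-cells, and we process each in turn. Fix one, let $A$ be its set of points, and put the origin at its center.

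**Levels.** The *level* of $v$ is $\ell(v)=d(v,A)$. A path is *ascending* if its level increases by one at every step. Let $S(t)$ be the set of $s\in A$ with an ascending path to $t$. Since $A$ is a clique,
$$
d(s,t)=\begin{cases}\ell(t)&s\in S(t),\\ \ell(t)+1&s\in A\setminus S(t).\end{cases}\tag{2}
$$
It suffices to compute every $|S(t)|$ and to support membership queries.

For $t\in A$ we have $S(t)=\{t\}$. If an ascending path reaches $t$ from a level-1 vertex $v$ with $|v|\le1-\varepsilon$, then $S(t)=A$. We call all remaining targets *open*.

**Taut vertices and types.** The *slack* of $v$ is $\ell(v)-|v|$. It is at least $-\varepsilon$, and it never decreases along an ascending path. A vertex is *taut* if its slack is at most $\eta$.

Take 16 equally spaced unit vectors $e$. Partition the taut level-1 vertices into sets $K_e$, so that those in $K_e$ make an angle of at most $\pi/16$ with $e$. When $e$ is fixed, we rotate coordinates so that $e=(1,0)$. The *$e$-order* on $A$ is the order by $y$ in this frame.

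An *$e$-path* is an ascending path from $A$ that passes through $K_e$ and whose vertices are all taut, except possibly the last. Define
$$X_e(z)=\{s\in A:\text{ there is an $e$-path from $s$ to }z\}.$$

The framework rests on three lemmas, proved in Section 5.

**Lemma 4.1 (Few exits).** *In $\tilde O(n)k^{O(1)}$ total time we can compute, for each open $t$, a set $Z(t)$ of $k^{O(1)}$ vertices with*
$$S(t)=\bigcup_{z\in Z(t)}\ \bigcup_e X_e(z).$$

**Lemma 4.2 (Representation).** *In $\tilde O(n^{4/3})k^{O(1)}$ expected time we can store $k^{O(1)}$ monotone matrices with column set $A$, and express every $X_e(z)$ as a union of $O(1)$ of their rows.*

**Lemma 4.3 (Few alternations).** *Suppose $\ell(z)\equiv\ell(z')\pmod2$. There are no $s_1<s_2<s_3<s_4$ in $e$-order with*
$$s_1,s_3\in X_e(z)\setminus X_e(z')\quad\text{and}\quad s_2,s_4\in X_e(z')\setminus X_e(z).$$

**Step 1: Preprocessing.** Compute the levels and the open targets, and apply Lemmas 4.1 and 4.2. For each $e$, also store the threshold matrix whose rows are the prefixes of the $e$-order.

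Call a set *simple* if it is a Boolean combination of $O(1)$ sets $X_e(z)$ and intervals of the $e$-orders. A simple set involves $O(1)$ stored rows, so there are only $k^{O(1)}$ possible tuples of matrices. Grouping by tuple and applying Lemma 2.3, we can count any batch of $nk^{O(1)}$ simple sets in $O^*(n^{4/3})k^{O(1)}$ time.

**Step 2: Cutting into intervals.** A *class* is a direction $e$ together with a parity, so there are 32 classes. Fix an open $t$ and a class. Consider the sets $X_e(z)$ with $z\in Z(t)$ and $\ell(z)$ of that parity.

For two such sets $X,X'$, list their symmetric difference in $e$-order. By Lemma 4.3, the list consists of at most three runs, each contained in $X\setminus X'$ or in $X'\setminus X$. Find the first element of each run by binary search, counting simple sets. Cut the $e$-order just before these elements, for all pairs $X,X'$.

This leaves $k^{O(1)}$ intervals. On each interval, every two of the sets are nested. The set with the most elements in the interval therefore equals the union of the class there. Find it by counting, and call it the interval's *winner*. If the class has no sets, the winner is $\emptyset$.

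**Step 3: Counting.** Choose one interval from each class, in all $k^{O(1)}$ ways. For each choice, count the points of $A$ that lie in all 32 intervals and in at least one of their winners. These sets are simple, and by Lemma 4.1 they partition $S(t)$. Their sizes sum to $|S(t)|$.

**Time analysis.** We run the binary searches for all targets in parallel. Steps 2 and 3 then use $O(\log n)$ batches. Over all cells $A$, the expected time is $O^*(n^{4/3})k^{O(1)}$. By (2), the values $|S(t)|$ give the number of vertices at each distance from $t$.

**Answering queries.** Keep the levels, matrices, intervals and winners for every cell. Given $s$ and $t$, take the cell of $s$. If $t$ is open, locate $s$ among the intervals of each class and test the 32 winners. This takes $O(\log n)$ time, and (2) gives the distance.

This proves Theorem 1.2, subject to the three lemmas.

**Proof of Theorem 1.4.** Now $k$ is the given constant. Use cells of side $\delta=\min\{10^{-3},\gamma/(16k^2)\}$, of which $O(1)$ are nonempty. For each cell, define $A$, $\ell$ and $S$ as above. Reject if some level exceeds $k$. By (2), it remains to check that $S(t)=A$ for all $t$ at level $k$.

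An ascending path from $A$ to such a $t$ has endpoints at most $k-\gamma$ apart. By Lemma 3.3 it uses a shortcut or a bend. Apply Lemma 3.2, with the levels as layers, to each of the $O(1)$ choices $h$ of a shortcut or bend and an index. Then $s\notin S(t)$ exactly when $\alpha_h(s)<\beta_h(t)$ for all $h$. Testing whether such an $s$ exists is an orthogonal range query in constant dimension. Range trees [dBCKO08] answer all these queries in $\tilde O(n)$ time. ∎

## 5 Structure of Taut Paths

### 5.1 Few Exits

*Proof of Lemma 4.1.* Consider each tuple $h=(i,C_-,C,C_+)$ consisting of a level $1\le i<k$ and three nonempty $\varepsilon$-cells. Put $g=c_+-c_-$. For $z\in C_+$ at level $i+1$, let
$$
\beta_h(z)=\min\{\langle v,g\rangle:\ v\in C\text{ is taut},\ \ell(v)=i,\ v\sim z\}.
$$
Among those $z$ that have an ascending path to $t$, let $z_h(t)$ minimize $\beta_h$, if there are any. Propagation computes $z_h(t)$ for all $t$ in $\tilde O(n)$ time. Let $Z(t)$ consist of $t$ and all the $z_h(t)$. Each member has an ascending path to $t$, so the union in the lemma is contained in $S(t)$.

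Conversely, let $s=v_0,v_1,\dots,t$ be ascending. If $t$ is taut, this is an $e$-path for some $e$, and we are done. Otherwise let $v_m$ be its first vertex that is not taut. Then
$$|v_0v_m|<m-\eta+\varepsilon\le m-15\varepsilon k^2 .$$
By Lemma 3.3, the prefix $v_0,\dots,v_m$ uses a shortcut or bend at some $i<m$. A shortcut at $i=0$ would give $|v_1|\le1-\varepsilon$, which is impossible because $t$ is open. So $i\ge1$.

Let $h$ consist of $i$ and the cells of $v_{i-1},v_i,v_{i+1}$, and let $z=z_h(t)$. For a shortcut, $v_i\sim z$. For a bend,
$$\beta_h(z)\le\beta_h(v_{i+1})\le\langle v_i,g\rangle .$$
Let $v$ attain $\beta_h(z)$. Lemma 3.1 gives $v_{i-1}\sim v$ or $v_i\sim z$. In every case, $v_0,\dots,v_{i-1}$ extends to $z$ through a taut vertex of level $i$. Hence $s\in X_e(z)$ for some $e$. ∎

### 5.2 Representation by Monotone Matrices

Fix $e=(1,0)$. Suppose $w$ has level $j\ge1$, has slack at most $0.01$, and is reached by an ascending path from $v\in K_e$. Then
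$$\langle v,w/|w|\rangle\ge|w|-|vw|\ge(j-0.01)-(j-1)=0.99 .$$
Since $|v|\le1+\varepsilon$, the angle between $v$ and $w$ is less than $0.142$. So the angle between $w$ and $e$ is less than $0.34$, and
$$
|y_w|\le0.36\,x_w,\qquad x_w\ge0.9\,j.\tag{3}
$$

*Proof of Lemma 4.2.* Put $L_0=A$ and $L_1=W_1=K_e$. For $i\ge1$, let $W_{i+1}$ consist of the vertices of level $i+1$ that have slack at most $0.01$ and a neighbor in $L_i$. Let $L_{i+1}$ be the set of its taut members. For $i\ge1$, the $e$-paths to a vertex $z$ of level $i+1$ are exactly the paths through $L_0,\dots,L_i$ followed by $z$. For a level-1 vertex outside $K_e$, the set $X_e(z)$ is empty.

*Case 1: $z\in W_{i+1}$.* We claim that $L_i$ is behind $W_{i+1}$. For $i=0$ this follows from (3). For $i\ge1$, take $u\in L_i$ and $w\in W_{i+1}$ with $|y_u-y_w|\le1$. We have $|w|-|u|\ge0.98$, so (3) gives
$$
x_w^2-x_u^2=(|w|^2-|u|^2)-(y_w^2-y_u^2)\ge(0.98-0.36)(x_w+x_u)>0 .
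$$
This proves the claim. Apply Lemma 2.2 to $L_0,\dots,L_i,W_{i+1}$. The rows of the resulting matrix are the sets $X_e(z)$ for $z\in W_{i+1}$.

*Case 2: $z\notin W_{i+1}$ and $i\ge1$.* Here we use the coarse grid with $\delta=10^{-3}$. Let an $e$-path end with $u,v,z$. Then $z$ has slack greater than $0.01$. With $\hat v=v/|v|$,
$$
\langle v-u,\hat v\rangle\ge|v|-|u|\ge1-2\eta,\qquad
\langle z-v,\hat v\rangle\le|z|-|v|\le0.99+\eta .
$$
If $|vz|\le0.996$, the path uses a coarse shortcut at $i$. Otherwise $z-v$ makes an angle greater than $0.109$ with $\hat v$, while $v-u$ makes an angle less than $0.003$. The path therefore turns by more than $0.1$ at $v$. It turns by less than $121^\circ$, because $|uz|>1$. So $|\det(v-u,z-v)|>10\delta$, and the path uses a coarse bend at $i$.

Only $O(1)$ coarse shortcuts and bends end in the cell of $z$. Apply Lemma 3.2 to each, with layers $L_0,\dots,L_i$ followed by the whole of level $i+1$. Then $X_e(z)$ is the union of the rows of $z$ in these $O(1)$ threshold matrices.

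Over all directions, levels and coarse cells, we have built $k^{O(1)}$ matrices. ∎

### 5.3 Few Alternations

*Proof of Lemma 4.3.* Let $p_0,\dots,p_m=z$ and $q_0,\dots,q_{m'}=z'$ be $e$-paths with $p_0\notin X_e(z')$ and $q_0\notin X_e(z)$. We first show that they are disjoint as curves.

Suppose $p_ip_{i+1}$ meets $q_jq_{j+1}$. By symmetry, assume $i\le j$. We have $p_i\not\sim q_{i+1}$, since otherwise $p_0,\dots,p_i,q_{i+1},\dots,z'$ would be an $e$-path. If $i=j$, then likewise $q_i\not\sim p_{i+1}$, which contradicts (1).

If $i<j$, then (1) gives $p_i\sim q_j$ or $p_{i+1}\sim q_{j+1}$. Levels of adjacent vertices differ by at most one, so $j=i+1$. The first option has been excluded, so $p_{i+1}\sim q_{i+2}$.

We claim that $p_{i+1}$ is taut. This holds by definition unless $i+1=m$. In that case the parity assumption gives $m'\ge i+3$, so $q_{i+2}$ is taut. Slack does not decrease along an ascending edge, so $p_{i+1}$ is taut as well. Thus $p_0,\dots,p_{i+1},q_{i+2},\dots,z'$ is an $e$-path, a contradiction.

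Next we show that every vertex of an $e$-path, other than the first, has $x>1/4$. For taut vertices this follows from (3). For a last vertex of level at least 3, apply (3) to its predecessor. For a last vertex $z$ of level 2, we have $|z|,|p_1|\ge1-\eta$ and $|zp_1|\le1$. The angle between $z$ and $p_1$ is then below $61^\circ$, so $x_z\ge(1-\eta)\cos73^\circ>1/4$.

Now suppose $s_1,\dots,s_4$ exist. Choose $e$-paths from $s_1,s_3$ to $z$ and from $s_2,s_4$ to $z'$. They cross the line $x=1/4$ only on their first edges, at points $c_1,\dots,c_4$. The first edges from $s_j$ and $s_{j+1}$ satisfy the hypothesis of Lemma 2.1, so $c_1,c_2,c_3,c_4$ appear in this order along the line.

In the half-plane $x\ge1/4$, one curve joins $c_1$ to $c_3$ through $z$, and another joins $c_2$ to $c_4$ through $z'$. These curves must meet, which contradicts disjointness. ∎

## 6 Reductions

### 6.1 From Hopcroft's Problem

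*Proof of Theorem 1.3.* Let $B\ge n\ge2$ bound the absolute values of the input. Add $i/(10nB)$ to the slope of line $i$, and then apply the map $(x,y)\mapsto(x/(2B),\,y/(40B^2))$. Put $\tau=1/(400B^2)$ and $\gamma=\tau/B$.

The points $q$ now satisfy $|q|\le1$. Line $i$ has equation $\langle\nu_i,q\rangle=h_i$, where $\nu_i=(\sin\theta_i,\cos\theta_i)$, $|\theta_i|\le0.1$ and $|h_i|\le1$. The angles differ pairwise by at least $\gamma$. A point that lay on a line is within $\tau$ of it, and every other point is at least $3\tau$ away.

Let $\mu=c\gamma$ for a small constant $c$, and let $\lambda=\mu^2$. Create three groups of vertices:

- *top* vertices $s_i=(\lambda h_i+1-2\lambda\tau)\nu_i$;
- *bottom* vertices $t_i=(\lambda h_i-1+2\lambda\tau)\nu_i$;
- *middle* vertices: $\lambda q$ for each input point $q$, and two *helpers* $\pm\mu(\cos\psi,-\sin\psi)$ for each midpoint $\psi$ of consecutive angles.

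Each group is a clique, and no top vertex is adjacent to a bottom vertex. The distances from $\lambda q$ to $s_i$ and $t_i$ are
$$1-2\lambda\tau\mp\lambda(\langle\nu_i,q\rangle-h_i)+O(\lambda^2).$$
So $\lambda q$ is adjacent to both exactly when $q$ originally lay on line $i$.

The distances from a helper $w$ to $s_i$ and $t_i$ are $1\mp\langle\nu_i,w\rangle+O(\mu^2)$. Here $\langle\nu_i,w\rangle=\pm\mu\sin(\theta_i-\psi)$ has absolute value at least $\mu\gamma/4$. Thus $w$ is adjacent to exactly one of $s_i,t_i$, according to this sign. For $i\ne j$, one of the helpers with $\psi$ between $\theta_i$ and $\theta_j$ is adjacent to both $s_i$ and $t_j$.

It follows that all distances are at most 2, except that $d(s_i,t_i)=3$ when line $i$ contains no point. This proves the claims about the diameter and the Wiener index, once the other pairs are accounted for. For the latter, add the points $(0,\pm\frac12)$ in a second copy. Each $s_i$ is still at distance 2 from $t_i$ exactly when its line contains a point. In either copy, the Wiener index of a graph with $N$ vertices and edge set $E$ is $N(N-1)-|E|$ plus the number of empty lines. To find $|E|$ with Wiener index computations, take the subgraph on the top and middle vertices, and the subgraph on the bottom and middle vertices. Both have diameter at most 2, so their Wiener indices give their edge counts. Thus the count in the theorem is obtained from the Wiener index of the first graph together with those of these two induced subgraphs.

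For the second graph, add the points $(0,1.5)$ and $(0,2.3)$ to the first. The former is adjacent to exactly the top vertices and the latter, and the latter has no other neighbor. Every vertex outside the top group now has eccentricity at least 3. The vertex $s_i$ has eccentricity 2 exactly when line $i$ contains a point.

Every adjacency decision has margin $B^{-O(1)}$, so the coordinates can be rounded to $O(\log n)$ bits. ∎

### 6.2 From Sparse Graphs to Euclidean Edge Lengths

*Proof of Theorem 1.5.* Let $H$ have vertex set $[N]$. Let $E$ be the set of ordered pairs $(a,b)$ that are equal or adjacent, and put $M=|E|$. For a large constant $C$, set
$$\Lambda=CkM,\qquad\theta=\Lambda^{-3},\qquad\kappa=\Lambda^{-9},\qquad\lambda=\Lambda^{-10}.$$
For $0\le j\le k$, let $F_j=(1.8j,1.8j)$. Let $d_j=(1,0)$ for even $j$ and $d_j=(0,1)$ for odd $j$.

*Gates and ports.* For each $c\in[N]$, place a *gate* at $F_j+c\lambda d_j+c\kappa d_j^\perp$. For a unit vector $u$ within angle $O(\theta)$ of $d_j$, define:

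- an *in-port* with label $a$ as the point $p=F_j-(1-(a+\frac12)\lambda)u$;
- an *out-port* with label $a$ as the point $q=F_j+(1+(a-\frac12)\lambda)u$.

Their distances to gate $c$ are
$$|pF_j|+c\lambda\qquad\text{and}\qquad|qF_j|-c\lambda,\tag{4}$$
up to an error of $O(N\kappa\theta+N^2\kappa^2)=O(\lambda/(k\Lambda))$. So the in-port is adjacent to the gates $c\le a$, and the out-port to the gates $c\ge a$.

*Wires.* For each $j<k$, give every $(a,b)\in E$ its own ray from $F_j$. The rays lie within angle $\theta$ of $d_j$ and are spaced $\theta/M$ apart. On the ray place a *mirror* $w$ with
$$|F_jw|+|wF_{j+1}|=3.6+(b-a)\lambda .$$
Put an out-port with label $a$ on the segment $F_jw$, and an in-port with label $b$ on $wF_{j+1}$. These three points form a *wire*.

The mirrors lie within $O(N\lambda)$ of an ellipse with foci $F_j$ and $F_{j+1}$, near the point $F_j+1.8d_j$. The tangent there makes an angle of $45^\circ$ with both focal rays. So the directions of the wires at $F_{j+1}$ are also $\Omega(\theta/M)$ apart, and within $O(\theta)$ of $d_{j+1}$.

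On similarly spaced rays from $F_0$ around $-d_0$, place *source* $a$ at distance $1.8+a\lambda$, together with an in-port labelled $a$. On rays from $F_k$ around $d_k$, place *target* $b$ at distance $1.8-b\lambda$, together with an out-port labelled $b$. These pairs are wires too.

*Distances.* The points form a chain of cliques of Euclidean diameter $O(\theta)$ along a staircase: sources, in-ports, gates, out-ports, mirrors, in-ports, and so on. Consecutive cliques are about 1 or 0.8 apart and are joined by an edge. Other pairs of cliques are more than 1.1 apart. Put $\Delta_0=3.6(k+1)$. Every pair other than a source and a target has distance at most $\Delta_0-0.8+O(k\theta)$.

A shortest source–target path visits the cliques in order. Cliques that are 0.8 apart are completely joined, so we may assume that it has one vertex in each clique other than the gates. Call it *clean* if it uses one gate at each $F_j$, and each of its ports is on the wire of the neighboring mirror, source or target.

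Replace each stretch of gates by $F_j$, and then delete the ports. What remains has length $\Delta_0\pm O(kN\lambda)$. By (4), a stretch with several gates loses at least $\kappa-O(N\lambda)$ in this process. A port on the wrong wire loses $\Omega((\theta/M)^2)\ge\kappa$. So a path that is not clean has length at least $\Delta_0+\kappa/2$.

A clean path enters $F_j$ with some label $a_j$ and leaves with a label $a'_j\le a_j$. Its length is
$$\Delta_0+\lambda\sum_{j=0}^k(a_j-a'_j)\pm O(\lambda/\Lambda).$$
The sum can be zero exactly when $H$ has a walk of at most $k$ edges between the source and target labels. Otherwise it is at least 1. Take $\Delta=\Delta_0+\lambda/2$, and round all coordinates to precision $\lambda/\Lambda^2$. ∎

## 7 Conclusion and Open Questions

When the diameter is $n^{o(1)}$, all distances in a unit-disk graph can be represented and counted with the exponent of Hopcroft's problem. Three questions remain.

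- Can the factor $D^{O(1)}$ be removed? Even matching the $\tilde O(n^{3/2})$ planar bound of [ZP26] for all diameters appears to need a new idea.
- Is the covering version of Hopcroft's problem as hard as the original?
- Does the exchange lemma have an analogue for disks of different radii?

## Appendix A. Geometric Data Structures

### A.1 Strings

Represent a subset of an ordered universe by a complete binary tree with its characteristic bits at the leaves. Share subtrees that have the same position and content, using a dictionary keyed by pairs of children. Two subtrees at the same position are then equal exactly when they are the same node.

Each of the following operations visits $O(\log n)$ nodes and leaves its inputs intact:

- read or change one bit;
- *splice* two strings, taking one before a given position and the other from that position on;
- find the first or last position in an interval where two strings differ.

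**Lemma A.1.** *If $X\lhd Y$, we can find the first element of $Y\setminus X$ and construct $X\cup Y$ in $\tilde O(1)$ time.*

*Proof.* Consider the predicate "the first difference at or after position $x$ lies in $Y$ or does not exist." It is monotone in $x$, so binary search finds the first position where it holds. All earlier differences lie in $X$, and all others lie in $Y$. Splice there. ∎

### A.2 Products

**Lemma A.2.** *If $U$ is behind $W$, their adjacency matrix, in $y$-order, is monotone. It can be stored in $\tilde O(n^{4/3})$ expected time, using $\tilde O(n^{4/3})$ nodes.*

*Proof.* Suppose $u<u'$ and $w<w'$, and the only edges between the two pairs are $uw'$ and $u'w$. Both $y_w-y_u$ and $y_{w'}-y_{u'}$ lie between $y_w-y_{u'}\ge-1$ and $y_{w'}-y_u\le1$. So a vertical line separates $u,u'$ from $w,w'$, which contradicts Lemma 2.1.

We construct the strings $N(w)\cap U$ for $w\in W$. The other direction follows by reflection. Let the *arc* of $w$ be the left half of its unit circle. Since $U$ is behind $W$, a point of $U$ is adjacent to $w$ exactly when it lies in the $y$-range of this arc and to its right.

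Sample $r=\lceil n^{1/3}\rceil$ arcs and build their strings directly. Decompose their arrangement by horizontal walls into $O(r^2)$ trapezoids. By standard random sampling [CS89], with high probability each trapezoid meets $O((n/r)\log n)$ arcs. The decomposition and these lists can be computed in $\tilde O(nr)$ expected time. Add $O(r^2)$ more horizontal walls so that each trapezoid $T$ contains a set $U_T$ of $O(n^{1/3})$ points of $U$.

Let $B_T$ be the string of the sampled arc bounding $T$ on the right, or $\emptyset$ if there is none. On any $y$-interval where the arc of $w$ runs inside $T$, the string of $w$ agrees with
$$B_T\cup(N(w)\cap U_T).$$
This set depends only on the face containing $w$ in the arrangement of unit circles centered at $U_T$. There are $O(n^{2/3})$ faces, and neighboring faces differ by one point. A traversal of the faces builds all these strings by single-bit changes, and point location finds the right one for each arc meeting $T$.

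This takes $\tilde O(n^{2/3})$ time per trapezoid. Each arc meets a trapezoid in $O(1)$ pieces, so there are $\tilde O(n^{4/3})$ pieces in all. Splice them together along each arc. ∎

*Proof of Lemma 2.2.* Let $M$ be the matrix for $U_0,\dots,U_i$. Assume that it is monotone and that its rows are available as strings. Let $R$ be the adjacency matrix with rows $U_{i+1}$ and columns $U_i$, stored by Lemma A.2. For $V\subseteq U_i$, write $M(V)$ for the union of the rows indexed by $V$.

We claim that
$$V\lhd V'\ \Longrightarrow\ M(V)\lhd M(V').\tag{5}$$
Take $x\in M(V)\setminus M(V')$ and $x'\in M(V')\setminus M(V)$. They lie in rows $v\in V\setminus V'$ and $v'\in V'\setminus V$, so $v<v'$. Moreover $x$ is not in row $v'$, and $x'$ is not in row $v$. Monotonicity gives $x<x'$, which proves (5).

Applying (5) to the rows of $R$ shows that the Boolean product $RM$ is monotone.

Each node in the strings of $R$ represents a subset $V$ of a dyadic interval of $U_i$. We compute $M(V)$ for all nodes from the bottom up. The set of a left child precedes that of its sibling, so (5) and Lemma A.1 give the parent's string in $\tilde O(1)$ time. The roots give the rows of $RM$, in $\tilde O(n^{4/3})$ total time.

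Repeat for all $i$. To obtain the columns, run the same procedure on the reversed sequence of layers. ∎

### A.3 Counting

**Lemma A.3 (Cutting).** *Take multisets of $q$ rows and $p$ columns of a stored monotone matrix, and a parameter $r$. In $\tilde O(r^{O(1)}(p+q))$ expected time, we can partition the columns into $O(r^2)$ groups of size at most $\lceil p/r^2\rceil$. For each group, we list $O((q/r)\log n)$ conflicting rows. Every other row is constant on the group, with a known value.*

*Proof.* For each column position $x$, order the rows $a$ lexicographically by
$$(M[a,x],\,M[a,x-1],\,\dots,\,M[a,1],\,-a),$$
and call this order $\preceq_x$. (A similar tie-breaking rule appears in [ZP26].) For $a<b$, row $a$ is above row $b$ until the first element of row $b$ that is not in row $a$. From then on it is below. So each pair *swaps* at most once, and Lemma A.1 finds where. Add an all-zero row permanently at the bottom and an all-one row permanently at the top.

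Sample $r$ of the $q$ rows, and include the two added rows. A *region* is a triple $(a,b,I)$, where $a$ is immediately below $b$ in the sample throughout the interval $I$, and $I$ is maximal such that neither row swaps with a sampled row inside it. There are $O(r)$ regions at the first position. Every later region begins at a swap involving $a$ or $b$, and each swap accounts for at most four regions. Hence there are $O(r^2)$ regions.

Assign column $x$ to the region with $x\in I$, $M[a,x]=0$ and $M[b,x]=1$. A row that is $\preceq a$ at both ends of $I$ is so throughout $I$, and is therefore zero on all assigned columns. Likewise, a row that is $\succeq b$ at both ends is one on them. Declare all other rows conflicting.

No sampled row conflicts with a region. There are $O(n^4)$ possible triples $(a,b,I)$. By a union bound, with high probability every triple whose conflicting rows avoid the sample has $O((q/r)\log n)$ of them. We check the bound and resample if it fails. Finally, split oversized groups, which adds at most $r^2$ groups. ∎

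*Proof of Lemma 2.3.* For each query and each of the $2^c$ bit patterns, we count the columns with that pattern. Let $T_c(N)$ be the expected time for at most $N$ queries and $N$ columns, so $T_0(N)=O(N)$. Put $r=2^{\lceil\sqrt{\log n}\rceil}$. If $N\le r^4$, use brute force.

Otherwise, apply Lemma A.3 to $M_c$. For each group of columns and its conflicting queries, apply the lemma again to the transpose. This partitions the query–column pairs into $O(r^4)$ rectangles on which $M_c$ is constant and $O(r^4)$ subproblems of size $O(N\log n/r^3)$. Therefore
$$
T_c(N)\le O(r^4)\,T_c\!\left(O\!\left(\frac{N\log n}{r^3}\right)\right)+O(r^4)\,T_{c-1}(N)+\tilde O(r^{O(1)}N).
$$
The recursion has depth $O(\sqrt{\log n})$. At each level, the sum of the $4/3$-powers of the subproblem sizes grows by a factor of $O(\log^{4/3}n)$. Induction on the constant $c$ gives
$$T_c(N)\le N^{4/3}\,2^{O(\sqrt{\log n}\,\log\log n)},$$
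and so $T_c(n)=O^*(n^{4/3})$. ∎
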